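\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega_\beta}
\newcommand{\HH}{\mathbb H}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\rd}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Well-posedness Threshold of the 2D Euler Equations\\ on Right, Obtuse and Reentrant Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi recently determined the H\"older regularity propagated by the Euler equations on an infinite sector of angle $\beta<\pi/2$. We treat the remaining angles. For $\beta>\pi/2$, $\beta\ne\pi$, the velocity is not log-Lipschitz, and uniqueness has been known only under restrictions on the vorticity near the boundary. We prove that bounded vorticity of one sign and bounded support generates a unique global solution at every such angle.

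For these solutions we find the exact loss of regularity. Vorticity in $C^{0,\alpha}$ evolves in $C^{0,\alpha\sigma}$, where $\sigma=2\beta/\pi-1$ for obtuse sectors, $\sigma=\pi/\beta$ for reentrant sectors, and $\sigma=\exp(-2|\om_0(0)|t/\pi)$ for the quadrant. None of these exponents can be improved. In obtuse sectors we also prove local well-posedness for all Lipschitz data of bounded support, with no sign condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $0<\beta<2\pi$, $p:=\pi/\beta$ and $\Om:=\{re^{i\theta}:r>0,\ 0<\theta<\beta\}$. In vorticity form, the incompressible Euler equations on $\Om$ with impermeable walls read
\begin{equation}\label{eq:Euler}
\rd_t\om+u\cdot\nabla\om=0,\qquad u=\nabla^\perp\psi,\qquad
\psi(t,z)=\frac1{2\pi}\int_{\Om}\log\left|\frac{z^p-z'^p}{z^p-\overline{z'^p}}\right|\om(t,z')\,dA(z').
\end{equation}
For $\beta<\pi/2$, Choi \cite{C} proved that bounded vorticity gives a unique solution. Under a weighted H\"older hypothesis, which compactly supported data satisfy, he also showed that $C^{k,\alpha}$ is propagated exactly when $k+\alpha\le\pi/\beta-1$, the endpoint being excluded if $\pi/\beta\in\mathbb N$. We extend this picture to $\pi/2\le\beta<2\pi$. The half-plane $\beta=\pi$ is classical and is left out.

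\subsection{Bounded vorticity in non-acute sectors}

For $\beta\ge\pi/2$ the integral in \eqref{eq:Euler} diverges for general bounded $\om$. We work with vorticity of bounded support, which may contain the corner.

\begin{definition}
A \emph{solution} on $[0,T]$ is a weak-$*$ continuous map $\om:[0,T]\to L^\infty(\Om)$ which vanishes outside a fixed bounded set and satisfies \eqref{eq:Euler} in the sense of distributions in $(0,T)\times\Om$.
\end{definition}

For $\beta>\pi/2$ the leading part of the velocity at the corner is $b(t)\overline{pz^{p-1}}$, where
\begin{equation}\label{eq:b}
b(t):=\frac1\pi\int_{\Om}\frac{\sin(p\arg z)}{|z|^p}\,\om(t,z)\,dA(z)
\end{equation}
is continuous in $t$. The sign of $b$ is the direction in which fluid goes around the corner. We say that a solution satisfies (S) on $[0,T]$ if
\begin{equation}\tag{S}
\begin{cases}
b\ge0\text{ on }[0,T]\ \text{ or }\ b\le0\text{ on }[0,T],&\text{when }\pi/2<\beta<\pi,\\
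b\text{ has no zero on }[0,T],&\text{when }\pi<\beta<2\pi.
\end{cases}
\end{equation}

\begin{mainthm}[$L^\infty$ well-posedness]\label{thm:A}
Suppose that $\pi/2<\beta<2\pi$, $\beta\neq\pi$, and that $\om_0\in L^\infty(\Om)$ has bounded support. A solution with datum $\om_0$ exists for all $t\ge0$. If a solution satisfies \textup{(S)} on $[0,T]$, it is the only solution on $[0,T]$ with its datum. In particular:
\begin{itemize}
\item if $\om_0\not\equiv0$ does not change sign, then \textup{(S)} holds for every $T$, and the solution is unique for all time;
\item if $b(0)\ne0$, then \textup{(S)} holds, and the solution is unique, on some interval $[0,T]$.
\end{itemize}
\end{mainthm}

\begin{remark}
Nothing is assumed about the competing solution. By iteration, uniqueness in an obtuse sector persists through finitely many sign changes of $b$.
\end{remark}

The proof rests on the fact that the singular stretching at the corner accumulates only during one passage. In an obtuse sector its rate is exactly the logarithmic rate at which the weight
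\begin{equation}\label{eq:w}
w(z)=\tan\Big(\frac{p\arg z}{2}\Big)^{1-1/p}
\end{equation}
decreases along the leading part of the flow. Since $1-1/p<1/2$, the square of $w$ is a Muckenhoupt weight, and an $L^2$ estimate closes. In a reentrant sector we use a space coordinate as the time variable near the corner.

\subsection{Well-posedness without a sign condition}

For regular data in an obtuse sector, (S) can be removed for a short time.

\begin{mainthm}[Lipschitz data of arbitrary sign]\label{thm:B}
Suppose that $\pi/2<\beta<\pi$ and that $\om_0\in C^{0,1}(\overline{\Om})$ has bounded support. Then there is $T>0$ such that exactly one solution on $[0,T]$ has datum $\om_0$. It belongs to $L^\infty([0,T];C^{0,2\beta/\pi-1}(\overline{\Om}))$.
\end{mainthm}

We prove this in a weighted Lipschitz space on which the singular part of the flow acts by translations.

\subsection{Applications to H\"older regularity}

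Set
\begin{equation}\label{eq:sigma}
\sigma:=\begin{cases}
\exp(-2|\om_0(0)|t/\pi),&\beta=\pi/2,\\
2\beta/\pi-1,&\pi/2<\beta<\pi,\\
\pi/\beta,&\pi<\beta<2\pi.
\end{cases}
\end{equation}

\begin{mainthm}[H\"older regularity]\label{thm:C}
Suppose that $\pi/2\le\beta<2\pi$, $\beta\ne\pi$, $0<\alpha\le1$, and that $\om_0\in C^{0,\alpha}(\overline{\Om})$ has bounded support. If $\beta>\pi/2$, assume \textup{(S)} on $[0,T]$. Then
\[
\sup_{0\le t\le T}\|\om(t)\|_{C^{0,\alpha\sigma}(\overline{\Om})}<\infty .
\]
In particular, this holds for every $T$ if $\om_0$ does not change sign.
\end{mainthm}

\begin{mainthm}[Instantaneous loss of regularity]\label{thm:D}
Suppose that $\pi/2\le\beta<2\pi$, $\beta\ne\pi$ and $0<\alpha\le1$. There are $T>0$ and a nonnegative $\om_0\in C^{0,\alpha}(\overline{\Om})$ of bounded support, smooth up to the boundary if $\alpha=1$, such that $\om(t)\notin C^{0,\alpha'}(\overline{\Om})$ whenever $\alpha'>\alpha\sigma$ and $0<t<T$. If $\beta=\pi/2$, then $\om_0(0)>0$.
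\end{mainthm}

Thus no space $C^{k,\alpha}$ is invariant at these angles. The optimal H\"older order for smooth, nonnegative, compactly supported data is now known for every sector. It is $\pi/\beta-1$ for acute angles \cite{C}, and it is \eqref{eq:sigma} for the others. When $\beta>\pi/2$ the loss happens at once and does not worsen with time.

\begin{remark}
Condition (S) cannot be dropped from Theorem \ref{thm:C} when $\beta>\pi$; see Remark \ref{rem:odd}. We do not know whether it can be dropped from Theorem \ref{thm:A}. Uniqueness for arbitrary sign-changing bounded vorticity remains open.
\end{remark}

\subsection{Previous results}

\subsubsection*{Uniqueness in domains with corners}

Yudovich's theorem \cite{Y} was extended to corners of angle at most $\pi/2$ in \cite{LMW,DT}, and to certain $C^{1,\alpha}$ domains in \cite{AN2}. For larger angles, Lacave \cite{L}, Lacave and Zlato\v s \cite{LZ}, and Han and Zlato\v s \cite{HZ1,HZ2} proved uniqueness when the vorticity is initially constant near the boundary. At reentrant corners they also need a sign condition.

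The closest result to Theorem \ref{thm:A} is due to Agrawal and Nahmod \cite{AN1}. They treat obtuse sectors and nonnegative $\om_0\in L^1\cap L^\infty$ supported on one side of the bisector, so that the vorticity moves away from the corner. They note that $b(0)>0$ can replace nonnegativity for short times. For data of bounded support, Theorem \ref{thm:A} removes the one-sidedness, so that vorticity may pass through the corner. It also covers all reentrant angles.

\subsubsection*{Regularity in domains with corners}

Guo \cite{G} classified the Sobolev spaces $H^s$, $s>2$, preserved by the velocity for $\beta<\pi$; there are none in obtuse sectors. The decay of the H\"older exponent in a quadrant is the mechanism of Bahouri and Chemin \cite{BC}, and we only compute its exact rate.

Itoh, Miura and Yoneda \cite{IMY} state that positive continuous vorticity can lose continuity at an obtuse corner of a bounded domain. Their argument gives the vertex the value carried by the constant trajectory there, so it concerns the value at one boundary point. Theorem \ref{thm:C} shows that in a sector the vorticity on the open domain does extend H\"older continuously. The constant trajectory is not a limit of interior ones.

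\subsubsection*{Methods}

The conformal formulation is that of \cite{LMW,AN1}. Writing a difference of vorticities as a divergence and estimating it in $L^2$ is in the spirit of Loeper \cite{Lo}. Sobolev bounds for flows with exponentially integrable gradient appear in \cite{BN,DMS}. Using a space coordinate as time is a standard device for planar Hamiltonian fields \cite{BD}. The coordinate $\tau$ of Section \ref{sec:Lip} extends a one-dimensional substitution discussed in the introduction of \cite{AN1}.

\subsection{Organization}

Section \ref{sec:vel} collects estimates for the velocity. Theorem \ref{thm:A} is proved in Section \ref{sec:bdd}, Theorem \ref{thm:B} in Section \ref{sec:Lip}, and Theorems \ref{thm:C} and \ref{thm:D} in Section \ref{sec:Holder}. The appendix contains two criteria for H\"older continuity.

\subsection{Notation}

\begin{itemize}
\item $\HH$ is the upper half-plane, $B_R$ is the disc of radius $R$ about $0$, $D_R:=\HH\cap B_R$, and $d(z):=\dist(z,\rd\Om)$.
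\item $\Delta_D^{-1}$ is the Dirichlet Green operator of $\HH$. Matrices carry the operator norm.
\item The constants $c,C>0$ may depend on $\beta$, on the solutions and on the bounded region considered. They remain valid when the time interval is shortened. We write $f\approx g$ for $cg\le f\le Cg$.
\end{itemize}

\section{The velocity on an infinite sector}\label{sec:vel}

Until Section \ref{sec:right} we assume $\pi/2<\beta<2\pi$ and $\beta\neq\pi$.

\subsection{Conformal variables}

Put
\[
\zeta=\xi+i\eta:=z^p\in\HH,\qquad a:=\frac2p-2,\qquad m:=\Big|\frac{dz}{d\zeta}\Big|^2=p^{-2}|\zeta|^a,\qquad d\mu:=m\,d\zeta=dA .
\]
Obtuse sectors correspond to $-1<a<0$ and reentrant sectors to $0<a<2$. Scalar functions keep their names in both variables. On bounded sets, a function is H\"older continuous in $z$ if and only if it is so in $\zeta$, with a different exponent.

We represent a vector field $y$ on $\Om$ by the field $Y$ on $\HH$ with $y=\overline{pz^{p-1}}\,Y$. Then $|Y|=\sqrt m\,|y|$ and $\dv_\zeta Y=m\dv_zy$. The velocity is represented by $U$, where
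\begin{equation}\label{eq:conf}
U=\nabla^\perp\Delta_D^{-1}(m\om),\qquad m\,\rd_t\om+\dv(\om U)=0,\qquad U(t,0)=b(t)e_1 .
\end{equation}
Particles move in $\HH$ with velocity $F:=U/m$.

Let $\mathcal T:=\nabla^\perp\Delta_D^{-1}\dv$. After reflection across $\rd\HH$, it is a matrix of second-order Riesz transforms $\mathcal R$ on $\mathbb R^2$. We use three classical facts \cite{St,GT,CF}.
\begin{itemize}
\item[(E1)] If $f$ is bounded and supported in a disc, the mean of $\exp(c|\mathcal Rf|/\|f\|_\infty)$ over that disc is at most $C$, with absolute constants.
\item[(E2)] If $f$ and $Y$ are H\"older continuous on $\overline\HH$ and supported in $\overline{D_R}$, then $\nabla^2\Delta_D^{-1}f$ and $\mathcal TY$ are bounded by multiples of their H\"older norms.
\item[(E3)] $\mathcal R$ is bounded on $L^2(\mathbb R^2,v)$ for every Muckenhoupt weight $v\in A_2$.
\end{itemize}
Suppose that $f$ and $Y$ have bounded support, $|f|\le Cm$, $Y\in L^q$ for some $q>1$, and $f=\dv Y$ in $\mathcal D'(\HH)$. Then
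\begin{equation}\label{eq:ident}
\nabla^\perp\Delta_D^{-1}f=\mathcal TY .
\end{equation}
Indeed, the two potentials differ by a harmonic function with zero trace which vanishes at infinity.

For $a<0$ put $\lambda:=1-1/p=-a/2\in(0,1/2)$ and $w:=\tan(\frac12\arg\zeta)^\lambda$, as in \eqref{eq:w}. For $a>0$ put $w:=1$.

\begin{lemma}\label{lem:weight}
We have $\|w\mathcal TY\|_{L^2(\HH)}\le C\|wY\|_{L^2(\HH)}$. For some $q>2$, the functions $w^{\pm1}$ lie in $L^q(D_R)$ with respect to both $d\zeta$ and $\mu$.
\end{lemma}

\begin{proof}
Let $a<0$. The even extension of $w^2$ is comparable to $\dist(\zeta,\mathbb R_+)^{2\lambda}/\dist(\zeta,\mathbb R_-)^{2\lambda}$. Since $2\lambda<1$, both functions $\dist(\cdot,\mathbb R_\pm)^{-2\lambda}$ are $A_1$ weights. A quotient of $A_1$ weights is in $A_2$, so (E3) applies. The last claim holds whenever $q\lambda<1$.
\end{proof}

\subsection{Estimates for the velocity}

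\begin{lemma}\label{lem:vel}
Let $\om$ be a solution on $[0,T]$ and let $R>0$. Then $U$ is bounded and continuous on $[0,T]\times\overline\HH$, uniformly H\"older continuous in $\zeta$, and $O(|\zeta|^{-2})$ at infinity. There is a function $g\ge1$ such that the following hold on $[0,T]\times D_R$.
\begin{itemize}
\item[(a)] If $a<0$, then
\begin{gather}
|U|\le C\|\om\|_\infty,\qquad |U-be_1|\le C\|\om\|_\infty m|\zeta|,\qquad |U_2|\le C\|\om\|_\infty m\eta\log\frac{e|\zeta|}\eta,\label{eq:Ua}\\
|\nabla U|+\frac{|U_2|}\eta\le mg,\qquad \int_{D_R}e^{cg}\,d\mu\le C.\label{eq:ga}
\end{gather}
\item[(b)] If $a>0$, then
\begin{equation}\label{eq:gb}
|U_2|\le C\eta\log\frac{eR}\eta,\qquad|\nabla U|\le C+mg,\qquad|\rd_tU|\le g,\qquad\int_{D_R}e^{cg}\,d\zeta\le C.
\end{equation}
\item[(c)] If $\om$ is bounded in some $C^{0,\eps}$, then $\rd_tU$ is bounded and $g$ can be taken constant. For $a<0$ one can take $g=1+C\|\om(t)\|_{C^{0,\eps}}$.
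\end{itemize}
The bounds on $U$ and $\nabla U$ do not use the evolution equation.
\end{lemma}

\begin{proof}
Let $f$ be the odd extension of $m\om$. It has mean zero and bounded support, and it lies in $L^q$ for some $q>2$. Since $U$ is the planar Biot--Savart velocity of $f$, the first assertions and the bound on $|U|$ follow. Moreover,
\[
|U(\zeta)-U(\zeta_1)|\le C\|\om\|_\infty\int\frac{|\zeta-\zeta_1|\,|\zeta'|^a}{|\zeta-\zeta'||\zeta_1-\zeta'|}\,d\zeta',
\]
where the integral is over the support of $f$. Take $\zeta_1=0$ and $\zeta_1=\bar\zeta$, and use $U_2(\bar\zeta)=-U_2(\zeta)$. This gives \eqref{eq:Ua} and the first bound in \eqref{eq:gb}.

To estimate $\nabla U$ on $\{\rho\le|\zeta|<2\rho\}$, split $f$ by a smooth radial cutoff at scale $\rho$ which equals $1$ on $\{\rho/2\le|\zeta|\le4\rho\}$. The far part contributes at most $C\int(\rho+|\zeta'|)^{-2}|f|\,d\zeta'$. This is at most $C\|\om\|_\infty\rho^a$ if $a<0$, and at most $C$ if $a>0$. By (E1), the near part contributes $\rho^ah$, where $e^{ch}$ has bounded mean on the annulus. We sum over dyadic $\rho$. For $a<0$ we add $C\log(e|\zeta|/\eta)$ to $g$ to control $U_2/\eta$.

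By \eqref{eq:conf} and \eqref{eq:ident}, $\rd_tU=-\mathcal T(\om U)$. So (E1) gives the remaining part of \eqref{eq:gb}.

If $\om$ is H\"older continuous, then so is $\om U$, and (E2) bounds $\rd_tU$. After rescaling, (E2) also gives $h\le C\|\om\|_{C^{0,\eps}}$. For $a<0$, integrating $|\nabla U|\le C\|\om\|_{C^{0,\eps}}m$ in $\eta$ bounds $U_2/(m\eta)$ when $\eta\le|\xi|$. When $\eta>|\xi|$ we use \eqref{eq:Ua}.
\end{proof}

\section{Well-posedness for bounded vorticity}\label{sec:bdd}

Reflecting across the bisector and changing the sign of $\om$ turns $b$ into $-b$. Whenever (S) is assumed, we may therefore take $b\ge0$. In the reentrant case we then fix $\rho>0$ with
\begin{equation}\label{eq:rho}
U_1\ge c\quad\text{on }[0,T]\times D_{2\rho}.
\end{equation}
Along a trajectory $X_t=\xi_t+i\eta_t$ we write $m_t:=m(X_t)$ and $w_t:=w(X_t)$. We also use the clock
\[
d\ell:=dt\quad(a<0),\qquad d\ell:=dt/m_t\quad(a>0),\qquad\ell(s,t):=\int_s^td\ell .
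\]

\subsection{The flow map}

In this subsection, (S) is assumed only if $a>0$.

\begin{lemma}\label{lem:traj}
Every point of $[0,T]\times\HH$ lies on a unique trajectory, which stays in $\HH$ throughout $[0,T]$. Trajectories meeting a given bounded set stay in some $D_R$. Along them $\log\log(eR/\eta_t)$ oscillates by at most $C$, and
\begin{equation}\label{eq:ell}
c(t-s)\le\ell(s,t)\le C(t-s)^{\min\{1,1/(1+a)\}}.
\end{equation}
\end{lemma}

\begin{proof}
The velocity is locally log-Lipschitz in the interior, so trajectories are locally unique. Since $U$ is bounded, $|X_t|^aX_t$ has bounded derivative. Hence trajectories remain bounded, and $|X_t-X_s|\le C(t-s)^{1/(1+a)}$ if $a>0$.

Only the upper bound in \eqref{eq:ell} for $a>0$ needs proof. Let $\chi$ be a smooth cutoff equal to $1$ on $D_\rho$. By \eqref{eq:rho}, $\frac d{dt}(\chi\xi)(X_t)\ge c/m_t-C$, and we integrate this inequality.

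Finally, $|d\eta/d\ell|\le C\eta\log(eR/\eta)$ in both cases, by Lemma \ref{lem:vel}. This gives the oscillation bound, so the boundary is not reached.
\end{proof}

Let $\Phi_{t,s}:\Om\to\Om$ send the position at time $s$ to the position at time $t$, and put $\Phi_t:=\Phi_{t,0}$. These are area-preserving homeomorphisms. By smooth approximation and area preservation, a function of $(t,z)$ in $W^{1,1}_{\rm loc}$ obeys the chain rule along almost every trajectory.

Along almost every trajectory, let $J_{t,s}$ be the fundamental matrix of $\dot\delta=Du\,\delta$. Since $\det J_{t,s}=1$, we have $|J_{s,t}|=|J_{t,s}|$.

\begin{lemma}\label{lem:dual}
For $2\le q<\infty$ there is $T_q>0$ such that $\Phi_{t,s}\in W^{1,q}_{\rm loc}(\Om)$ and $D\Phi_{t,s}=J_{t,s}$ when $|t-s|\le T_q$. If $(\tom,\widetilde u)$ is any solution, $\varphi\in C_c^\infty(\Om)$ and $0\le t-s\le T_2$, then
\begin{equation}\label{eq:dual}
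\int\tom(t)\varphi\,dA-\int\tom(s)\,\varphi\circ\Phi_{t,s}\,dA=\int_s^t\!\!\int\tom\,(\widetilde u-u)\cdot\nabla(\varphi\circ\Phi_{t,t'})\,dA\,dt'.
\end{equation}
In particular, $\om(t)=\om_0\circ\Phi_{0,t}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:traj} we can work in a compact subset of $\Om$. Let $u^\eps$ be a spatial mollification of $u$. Its flow $\Phi^\eps$ preserves area, and it converges uniformly to $\Phi$ by Osgood's lemma.

The field $u$ differs from the planar Biot--Savart velocity of $\om$ by a harmonic field. So (E1) shows that $e^{c|Du^\eps|}$ is bounded in $L^1_{\rm loc}$, with $c$ depending only on $\|\om\|_\infty$. Since $|D\Phi^\eps_{t,s}|\le\exp|\int_s^t|Du^\eps|\circ\Phi^\eps_{t',s}\,dt'|$, Jensen's inequality bounds $D\Phi^\eps_{t,s}$ in $L^q_{\rm loc}$ when $q|t-s|\le c$.

Also $Du^\eps\circ\Phi^\eps\to Du\circ\Phi$ in $L^2_{\rm loc}$. Hence we can pass to the weak limit in the integrated equation for $D\Phi^\eps$. To obtain \eqref{eq:dual}, test the equation for $\tom$ with $\varphi\circ\Phi^\eps_{t,t'}$ and let $\eps\to0$. The last assertion is the case $\tom=\om$, iterated in time.
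\end{proof}

\subsection{Stretching near the corner}

For $s<t$, let $\bar g_{s,t}:=\ell(s,t)^{-1}\int_s^tg\,d\ell$ be the average of $g$ along a trajectory. Lemma \ref{lem:vel} and the invariance of $\mu$ give, in both cases,
\begin{equation}\label{eq:expg}
\iint_s^te^{cg}\,d\ell\,d\mu\le C(t-s).
\end{equation}
Here and below, the outer integral runs over a bounded set of initial positions.

\begin{proposition}\label{prop:J}
Assume \textup{(S)}. Along almost every trajectory in a bounded set, and for $0\le s<t\le T$,
\begin{align}
|J_{t,s}|&\le\frac{w_s}{w_t}\,e^{C(t-s)\bar g_{s,t}}&&\text{if }a<0,\label{eq:Ja}\\
|J_{t,s}|&\le C\,\frac{m_s+m_t}{\sqrt{m_sm_t}}\,e^{C(t-s)\bar g_{s,t}}&&\text{if }a>0.\label{eq:Jb}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:Ja}]
Write $u=b\,\overline{pz^{p-1}}+\overline{pz^{p-1}}(U-be_1)$. The derivative of $\overline{pz^{p-1}}$ has norm $p(p-1)|z|^{p-2}=\lambda/(m|\zeta|)$. Since $b\ge0$, Lemma \ref{lem:vel}(a) gives
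\[
|Du|\le\frac{\lambda b}{m|\zeta|}+Cg .
\]
With $\phi=\arg\zeta$, the same lemma gives
\[
\frac d{dt}\log w_t=\frac{\lambda\dot\phi}{\sin\phi}=\frac\lambda m\Big(\frac{\xi U_2}{\eta|\zeta|}-\frac{U_1}{|\zeta|}\Big)\le-\frac{\lambda b}{m|\zeta|}+Cg .
\]
Thus $|Du|\le-\frac d{dt}\log w_t+Cg$, and we integrate.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Jb}]
Let $r^*$ and $m^*$ be the maxima of $|X|$ and $m(X)$ on $[s,t]$. In the variable $\zeta$, lengths are divided by $\sqrt m$ and the linearized equation is $\dot\delta=DF\,\delta$. We shall prove
\begin{equation}\label{eq:delta}
m^*\ell(s,t)\le C(t-s),\qquad|\delta_t|\le C\,\frac{m_s+m_t}{m_t}\exp\Big(Cm^*\int_s^tg\,d\ell\Big)|\delta_s| .
\end{equation}
Together these imply \eqref{eq:Jb}.

\medskip\noindent\textit{Step 1.} We have $\ell(s,t)\le Cr^*$. If $r^*\le\rho$, this follows from $d\xi/d\ell=U_1\ge c$. Otherwise it follows from \eqref{eq:ell}. Since $|dX/d\ell|\le C$, we have $|X|\ge r^*/2$ on a subinterval of $\ell$-length at least $c\,\ell(s,t)$. Hence $t-s=\int_s^tm\,d\ell\ge cm^*\ell(s,t)$.

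\medskip\noindent\textit{Step 2.} Suppose that the trajectory stays in $\mathcal Q:=[-\rho,\rho]\times(0,\rho]$ during $[s,t]$. Write $\delta=\Theta F+Ee_2$. Here $\Theta$ is the time lag of a neighbouring particle and $E$ is its vertical offset. The linearized equation becomes $\dot\Theta F+\dot Ee_2=E\,\rd_\eta F-\Theta\,\rd_tF$. With $V:=U_2/U_1$, this reads
\[
\dot\Theta=E\,\rd_\eta\log F_1-\Theta\,\rd_t\log U_1,\qquad\dot E=F_1\,(E\,\rd_\eta V-\Theta\,\rd_tV).
\]
By \eqref{eq:gb} and \eqref{eq:rho},
\[
|\dot\Theta|\le C\Big(mg+\frac1{|\zeta|}\Big)|E|+Cg|\Theta|,\qquad|\dot E|\le C\Big(g+\frac1m\Big)|E|+C\frac gm|\Theta| .
\]
Therefore $N:=|\Theta|+m^*|E|$ satisfies
\[
\frac{dN}{d\ell}\le C\Big(1+\frac{|\zeta|^{a-1}}{m^*}+m^*g\Big)N .
\]
The variable $\xi$ is increasing, $d\ell\le C\,d\xi$, and $|\xi|\le|\zeta|\le r^*$. Since $a>0$, it follows that $\int_s^t|\zeta|^{a-1}d\ell\le C(r^*)^a\le Cm^*$. Hence $N_t\le CN_s\exp(Cm^*\int_s^tg\,d\ell)$.

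Moreover, $N_s\le Cm^*|\delta_s|$ and $|\delta_t|\le CN_t/m_t$. Finally, $|d\eta/d\xi|\le C$ gives $r^*\le C(|X_s|+|X_t|)$, so $m^*\le C(m_s+m_t)$. This proves \eqref{eq:delta} in the present case.

\medskip\noindent\textit{Step 3.} On a time interval where $m\ge c$ we have $|DF|\le Cg$. There $|\delta|$ grows at most by the factor $\exp(Cm^*\int g\,d\ell)$.

By Lemma \ref{lem:traj}, a trajectory satisfies either $\eta\ge c$ throughout or $\eta<\rho$ throughout. In the first case we are done. In the second, $\dot\xi>0$ whenever $|\xi|\le\rho$, so the times spent in $\mathcal Q$ form an interval. Before and after this interval $m\approx1$. Multiplying the estimates for these at most three intervals gives \eqref{eq:delta}.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:A}]
Let $\om$ satisfy (S), and let $\tom$ be a solution with the same datum. The set of times at which they agree is closed. So it suffices to prove that they agree for a short time, and we may shorten $T$. Put $W:=\widetilde U-U$. By Lemmas \ref{lem:weight} and \ref{lem:vel}, $wW$ is bounded in $L^2(\HH)$.

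\medskip\noindent\textit{Step 1.} Define a vector field $y$ on $\Om$ by
\[
y(t,\Phi_t):=\int_0^tJ_{t,s}\,\big[\tom\,(\widetilde u-u)\big](s,\Phi_s)\,ds ,
\]
and let $Y$ represent it on $\HH$. Only a bounded set of initial positions contributes. By \eqref{eq:dual}, $\tom-\om=-\dv y$, that is,
\begin{equation}\label{eq:divY}
m(\tom-\om)=-\dv Y\quad\text{in }\mathcal D'(\HH).
\end{equation}

Put $k:=w/\sqrt m$ if $a<0$ and $k:=1$ if $a>0$. Along a trajectory, set $\mathsf y(t):=k|Y|$ and $\mathsf x(t):=k|W|$. In both cases, the invariance of $\mu$ gives
\begin{equation}\label{eq:norms}
\int\!\!\int_0^Te^{-2Lt}\,\mathsf y^2\,d\ell\,d\mu=\int_0^Te^{-2Lt}\|wY(t)\|_{L^2(\HH)}^2\,dt\qquad(L\ge0).
\end{equation}
The same holds for $\mathsf x$ and $W$, with $\le$ in place of equality.

We have $|Y|(t,X_t)\le C\int_0^t\sqrt{m_t/m_s}\,|J_{t,s}|\,|W|(s,X_s)\,ds$. So Proposition \ref{prop:J} yields
\begin{equation}\label{eq:Volterra}
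\mathsf y(t)\le C\int_0^te^{(t-s)\mathcal G(t)}\,\mathsf x(s)\,d\ell(s),\qquad\mathcal G(t):=C\sup_{0\le s<t}\bar g_{s,t}.
\end{equation}
By Jensen's inequality, for small $c'$ the function $e^{c'\mathcal G}$ is at most the square of the Hardy--Littlewood maximal function of $e^{cg/2}$ in the variable $\ell$. The $L^2$ maximal theorem and \eqref{eq:expg} give
\begin{equation}\label{eq:expG}
\int\!\!\int_0^Te^{c'\mathcal G}\,d\ell\,d\mu\le C .
\end{equation}

\medskip\noindent\textit{Step 2.} Fix $L\ge0$. Where $\mathcal G(t)\le L$, \eqref{eq:Volterra} gives $e^{-Lt}\mathsf y(t)\le C\int_0^Te^{-Ls}\mathsf x\,d\ell$. Let $\ell_T$ be the supremum of $\ell(0,T)$ over our trajectories. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:good}
\iint_{\{\mathcal G\le L\}}e^{-2Lt}\mathsf y^2\,d\ell\,d\mu\le C\ell_T^2\int_0^Te^{-2Lt}\|wW\|_{L^2}^2\,dt .
\end{equation}

Elsewhere we use $\mathsf y\le Ce^{T\mathcal G}I$, where $I:=\int_0^T\mathsf x\,d\ell\le C\int_0^Tw\,d\ell$. By Lemma \ref{lem:weight} and \eqref{eq:ell}, $I\in L^q(\mu)$ for some $q>2$. Take $T$ so small that $2qT/(q-2)\le c'/2$. H\"older's inequality and \eqref{eq:expG} give
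\begin{equation}\label{eq:bad}
\iint_{\{\mathcal G>L\}}\mathsf y^2\,d\ell\,d\mu\le C\Big(\iint_{\{\mathcal G>L\}}e^{c'\mathcal G/2}\,d\ell\,d\mu\Big)^{1-2/q}\le Ce^{-2c_1L},
\end{equation}
where $c_1>0$ and $C$ are independent of $L$.

\medskip\noindent\textit{Step 3.} Taking $L=0$ shows that $wY(t)\in L^2$ for almost every $t$. By Lemma \ref{lem:weight}, $Y(t)$ then lies in some $L^{q'}$ with $q'>1$. Thus \eqref{eq:divY} and \eqref{eq:ident} give $W=-\mathcal TY$. Lemma \ref{lem:weight}, \eqref{eq:norms}, \eqref{eq:good} and \eqref{eq:bad} now yield
\[
\int_0^Te^{-2Lt}\|wW\|_{L^2}^2\,dt\le C\ell_T^2\int_0^Te^{-2Lt}\|wW\|_{L^2}^2\,dt+Ce^{-2c_1L}.
\]
By \eqref{eq:ell} we can fix $T<c_1$, independently of $L$, with $C\ell_T^2\le1/2$. Then $\int_0^T\|wW\|^2_{L^2}\,dt\le Ce^{-2(c_1-T)L}$. Letting $L\to\infty$ gives $W=0$, and hence $\tom=\om$, on $[0,T]$.
\end{proof}

\subsection{Proof of existence}\label{sec:exist}

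\begin{proof}[Proof of existence in Theorem \ref{thm:A}]
Let $\chi_\eps=\chi(\eta/\eps)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Set $\om^\eps(t):=\om_0$ for $t\le0$. On successive intervals of length $\eps$, transport $\om^\eps$ by
\[
F^\eps(t):=m^{-1}\nabla^\perp\big(\chi_\eps\Psi^\eps(t)\big),\qquad\Psi^\eps(t):=\Delta_D^{-1}\big(m\,\om^\eps(t-\eps)\big).
\]
This field is locally log-Lipschitz, vanishes near $\rd\HH$ and preserves $\mu$. So $\om^\eps(t)$ is a rearrangement of $\om_0$.

The $L^1(\mu)$ and $L^\infty$ bounds give $|\nabla\Psi^\eps|\le C(1+|\zeta|)^{\max\{a,0\}}$. Since $\Psi^\eps=0$ on $\rd\HH$, the same bound holds for $mF^\eps$. Thus $|F^\eps|\le C|\zeta|$ for $|\zeta|\ge1$, and the supports are uniformly bounded on bounded time intervals.

By the equation, $\om^\eps$ is equicontinuous in time for the weak-$*$ topology. A subsequence converges in that topology, locally uniformly in $t$. The velocities then converge locally uniformly in $\HH$, so the limit is a solution.

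If $\om_0\ge0$, the limit is nonnegative and has the same integral as $\om_0$. Hence $b(t)>0$ for all $t$ by \eqref{eq:b}, unless $\om_0\equiv0$. The case $\om_0\le0$ is symmetric. The last assertion of the theorem follows from the continuity of $b$.
\end{proof}

\section{Well-posedness in a weighted Lipschitz space}\label{sec:Lip}

In this section $-1<a<0$, and (S) is not assumed. Put $\gamma:=1+a=2\beta/\pi-1$. For $f$ locally Lipschitz in $\HH$, define
\[
[f]_*:=\big\||\zeta|^{-a}\rd_\xi f\big\|_\infty+\big\|\eta^{-a}\rd_\eta f\big\|_\infty,\qquad\|f\|_*:=\|f\|_\infty+[f]_* .
\]
For functions supported in a fixed bounded set,
\begin{equation}\label{eq:embed}
c\|f\|_{C^{0,\gamma}(\overline{\Om})}\le\|f\|_*\le C\|f\|_{C^{0,1}(\overline{\Om})}.
\end{equation}
The upper bound follows from $\sqrt m\le C|\zeta|^a\le C\eta^a$. For the lower bound we use
\begin{equation}\label{eq:etad}
\eta\approx d(z)|z|^{p-1}.
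\end{equation}
It gives $|\nabla_zf|\le C[f]_*\,\eta^a|z|^{p-1}\le C[f]_*\,d^{\gamma-1}$, and Lemma \ref{lem:HL} applies.

Introduce the coordinates
\[
\tau:=\int_0^\xi(s^2+\eta^2)^{a/2}\,ds,\qquad\nu:=\eta^\gamma,
\]
which map $\HH$ onto itself. We have $\rd_\eta\tau=\eta^aH(\xi/\eta)$, where $H(x):=a\int_0^x(1+s^2)^{a/2-1}ds$. Both $H(x)$ and $xH'(x)$ are bounded. Since
\[
\rd_\xi=|\zeta|^a\rd_\tau,\qquad\rd_\eta=\eta^a(H\rd_\tau+\gamma\rd_\nu),
\]
the seminorm $[f]_*$ is comparable to the Lipschitz constant of $f$ in $(\tau,\nu)$.

\begin{lemma}\label{lem:Lip}
Let $\om$ be supported in a fixed bounded set, and let $M:=1+\|\om\|_*<\infty$. In the coordinates $(\tau,\nu)$, the field $F$ is Lipschitz on bounded sets with constant $CM$, and it is tangent to $\{\nu=0\}$.
\end{lemma}

\begin{proof}
Put $P:=U_2/(m\eta)$ and $h:=\nu H(\xi/\eta)$. The components of $F$ are
\[
\dot\tau=p^2U_1+hP,\qquad\dot\nu=\gamma\nu P .
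\]
Direct differentiation gives $[h]_*+[\nu]_*\le C$, and clearly $|h|\le C\nu$. By \eqref{eq:embed} and Lemma \ref{lem:vel}(c), $|\nabla U|\le CMm$ and $|P|\le CM$. It remains to prove
\[
\nu|\rd_\eta P|\le CM\eta^a,\qquad\nu|\rd_\xi P|\le CM|\zeta|^a .
\]
The first bound follows from $|\rd_\eta P|\le CM/\eta$.

For the second, note that $U_2$ vanishes on $\rd\HH$ and satisfies
\[
|U_2|\le CM|\zeta|^{a+1},\qquad|\Delta U_2|=|\rd_\xi(m\om)|\le CM|\zeta|^{a-1}.
\]
Apply the $C^{1,|a|}$ estimate up to a flat boundary on rescaled dyadic half-annuli. Since $\rd_\xi U_2=0$ on $\rd\HH$, we obtain $|\rd_\xi U_2|\le CMm(\eta/|\zeta|)^{|a|}$. Hence
\[
\nu|\rd_\xi P|\le\eta^a\frac{|\rd_\xi U_2|}m+CM\frac\nu{|\zeta|}\le CM|\zeta|^a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:embed}, $M_0:=1+\|\om_0\|_*$ is finite. Use the scheme of Section \ref{sec:exist} without the cutoff $\chi_\eps$. The flow is well defined by Lemma \ref{lem:Lip}, and the supports are uniformly bounded for $t\le1$ as before. The quantity $M^\eps(t):=1+\|\om^\eps(t)\|_*$ satisfies
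\[
M^\eps(t)\le CM_0\exp\Big(C\int_0^tM^\eps(s-\eps)\,ds\Big).
\]
By induction over the time steps, $M^\eps\le2CM_0$ on $[0,T]$ with $T=c/M_0$. The limit is a solution with $\sup_t\|\om(t)\|_*<\infty$. It is bounded in $C^{0,\gamma}$ by \eqref{eq:embed}.

Let $\tom$ be any solution with the same datum, and put $W:=\widetilde U-U$. By Lemma \ref{lem:dual}, $\tom$ is constant along its own trajectories $\widetilde X_t$. Along almost every one of them, \eqref{eq:Ua} applied to $\tom-\om$ gives
\[
\Big|\frac d{dt}(\om-\tom)(t,\widetilde X_t)\Big|=\frac{|W\cdot\nabla\om|}m\le C\|\om\|_*\Big(1+\eta^\gamma\log\frac{e|\zeta|}\eta\Big)\|\om-\tom\|_\infty .
\]
The bracket is bounded on bounded sets. Gr\"onwall's inequality gives $\tom=\om$.
\end{proof}

\section{Applications to H\"older regularity}\label{sec:Holder}

\subsection{Obtuse and reentrant sectors}

\begin{proof}[Proof of Theorem \ref{thm:C} for $\beta>\pi/2$]
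Since $\om(t)=\om_0\circ\Phi_{0,t}$, it suffices to bound $\Phi_{0,t}$ in $C^{0,\sigma}$ on bounded sets.

\medskip\noindent\textit{Step 1.} Let $s<t$, and consider the trajectory which is at $z$ at time $t$. We claim that
\begin{equation}\label{eq:back}
|J_{s,t}|\le Ce^{C(t-s)\bar g_{s,t}}\times\begin{cases}d(z)^{\gamma-1},&a<0,\\ |z|^{p-1}+|\Phi_{s,t}(z)|^{p-1},&a>0,\end{cases}
\end{equation}
where $\gamma=1+a$. For $a>0$ this follows from \eqref{eq:Jb}, because $m$ is bounded and $m^{-1/2}=p|z|^{p-1}$.

For $a<0$ we have $w^{\pm1}\le(2|\zeta|/\eta)^\lambda$. By \eqref{eq:ga}, $|\log(\eta_s/\eta_t)|\le(t-s)\bar g_{s,t}$. Hence
\[
\frac{w_s}{w_t}\le C|X_t|^\lambda\eta_t^{-2\lambda}e^{\lambda(t-s)\bar g_{s,t}}.
\]
By \eqref{eq:etad}, $|X_t|^\lambda\eta_t^{-2\lambda}\approx d(z)^{-2\lambda}|z|^{\lambda(2-p)}$. Since $p<2$ and $2\lambda=1-\gamma$, the claim follows from \eqref{eq:Ja}.

\medskip\noindent\textit{Step 2.} Jensen's inequality, \eqref{eq:ell} and \eqref{eq:expg} give $\int e^{c\bar g_{s,t}}\,d\mu\le C$. So for any fixed $q<\infty$, the exponential in \eqref{eq:back} is bounded in $L^q$ when $t-s$ is small. For such $s$ and $t$ we also have $D\Phi_{s,t}=J_{s,t}$, by Lemma \ref{lem:dual}.

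If $a<0$, Lemma \ref{lem:HL} with $q=4/\gamma$ bounds $\Phi_{s,t}$ in $C^{0,\gamma/2}$. If $a>0$, then $|z|^{p-1}$ is in $L^4$ on bounded sets and $\Phi_{s,t}$ preserves area. Hence $D\Phi_{s,t}$ is bounded in $L^3$, and Morrey's inequality bounds $\Phi_{s,t}$ in $C^{0,1/3}$.

Composing finitely many such maps, we find $\eps>0$ such that $\om$ is bounded in $C^{0,\eps}$ on $[0,T]$.

\medskip\noindent\textit{Step 3.} By Lemma \ref{lem:vel}(c), we can now take $g$ constant. By interior Schauder estimates, $\Phi_{0,t}$ is $C^1$ in $\Om$ with derivative $J_{0,t}$ for every $t\le T$. So \eqref{eq:back} holds for $D\Phi_{0,t}$ everywhere, with a bounded exponential factor. If $a<0$, Lemma \ref{lem:HL} with $q=\infty$ gives $\Phi_{0,t}\in C^{0,\gamma}$. If $a>0$, Lemma \ref{lem:re} gives $\Phi_{0,t}\in C^{0,p}$. These bounds are uniform in $t$.
\end{proof}

With $g$ constant we have $|d\eta/d\ell|\le C\eta$ in both cases. Therefore, for these solutions,
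\begin{equation}\label{eq:etaeta}
\eta_s\approx\eta_t\quad\text{along every trajectory.}
\end{equation}

\subsection{The right angle}\label{sec:right}

\begin{proof}[Proof of Theorem \ref{thm:C} for $\beta=\pi/2$]
Odd reflection in both axes gives a Yudovich solution on $\mathbb R^2$. It is unique, and its flow is H\"older continuous, preserves the axes and fixes $0$. Thus $\om$ is bounded in some $C^{0,\eps}(\overline{\Om})$ on $[0,T]$, and $\om(t,0)=\om_0(0)=:\om_*$.

With $z=x_1+ix_2$, the function $\psi_*:=\pi^{-1}\operatorname{Im}(z^2\log z)+x_2^2/2$ vanishes on both walls and satisfies $\Delta\psi_*=1$. Let $\chi$ be a radial cutoff equal to $1$ near $0$. Then $f:=\Delta(\psi-\om_*\chi\psi_*)$ is H\"older continuous, has bounded support and vanishes at $0$.

Apply the dyadic splitting in the proof of Lemma \ref{lem:vel} to the reflected $f$. The far part is bounded by $C\int|z'|^{-2}|f|\le C$, and the near part is bounded by (E2). So $\psi-\om_*\chi\psi_*$ has bounded Hessian, and
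\begin{equation}\label{eq:right}
u=\frac{2\om_*}\pi\log\frac1{|z|}\,(x_1,-x_2)+v,
\end{equation}
where $v(t,0)=0$ and $v$ is uniformly Lipschitz on bounded sets.

Put $\kappa:=2|\om_*|/\pi$. The mean of $\log(1/|z|)$ over a segment of length $\varrho$ is at most $\log(1/\varrho)+C$. Hence $|u(z)-u(z')|\le\varrho\,(\kappa\log(1/\varrho)+C)$ for $\varrho=|z-z'|$. Gr\"onwall's inequality for $\log(1/\varrho)$ gives $|\Phi_{0,t}(z)-\Phi_{0,t}(z')|\le C|z-z'|^{\exp(-\kappa t)}$.
\end{proof}

\subsection{Instantaneous loss of regularity}

Let $\chi\ge0$ be a smooth radial cutoff which equals $1$ on $B_1$ and is supported in $B_2$. All data below are nonnegative, so Theorems \ref{thm:A} and \ref{thm:C} apply. By time reversal they apply for negative times too. We always use the continuous representative of $\om(t)$.

\begin{proof}[Proof of Theorem \ref{thm:D} for $\beta=\pi/2$]
Take $\om_0=\chi\,(1+x_2^\alpha)$. On the vertical wall, \eqref{eq:right} gives $\dot x_2=-x_2(\kappa\log(1/x_2)+O(1))$ with $\kappa=2/\pi$. Hence $\om(t,ix_2)-\om(t,0)\approx x_2^{\alpha\exp(-\kappa t)}$ as $x_2\to0$.
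\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} for $\pi<\beta<2\pi$]
Let $n$ be the inner unit normal to the wall $\{\arg z=\beta\}$. Take $\om_0=\chi\,(2+|n\cdot z|^\alpha)$ if $\alpha<1$, and $\om_0=\chi\,(2+n\cdot z)$ if $\alpha=1$.

Fix a small $t>0$, and let $z\to0$ along the bisector. Near the corner $\dot\xi\ge c$. Together with \eqref{eq:etaeta}, this shows that $\Phi_{0,t}(z)$ tends to a point of that wall in $B_1\setminus\{0\}$. Using \eqref{eq:etaeta} again, $n\cdot\Phi_{0,t}(z)\approx\operatorname{Im}z^p=|z|^p$. Thus $\om(t,z)-\om(t,0)\approx|z|^{\alpha p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} for $\pi/2<\beta<\pi$]
\textit{Step 1.} Let $\mathbf e:=e^{i\beta}$ and $x_j:=2^{-j}$ for $j\ge1$. Take $\om_0=\chi\,(2+f(\mathbf e\cdot z))$, where $f(x)=x$ if $\alpha=1$ and $f(x)=\sum_j2^{-j}|x-x_j|^\alpha$ if $\alpha<1$. In both cases,
\begin{equation}\label{eq:cusp}
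|f(x)-f(x_j)|\ge c_j|x-x_j|^\alpha\quad\text{for $x$ near }x_j .
\end{equation}

Choose $\rho$ so small that $U_1\approx1$ on $[-1,1]\times D_{2\rho}$. In this region we parametrize trajectories by $\xi$. The time $t(\xi)$ then solves $t'=m/U_1$. We decrease $\rho$ so that $\int_{-\rho}^\rho m(\xi,0)\,d\xi$ is small. All times below then lie in $[-1,1]$.

Let $\xi_0:=-x_j^p$, and let $t^0$ solve
\[
(t^0)'=\frac{m(\xi,0)}{U_1(t^0,\xi,0)},\qquad t^0(\xi_0)=0 .
\]
This problem is well posed, since $|\xi|^a$ is integrable and $\rd_tU$ is bounded. There is $T>0$ with the following property: for each $t_1\in(0,T)$ we can choose $j$ so large that $t^0(\xi_1)=t_1$ for some $\xi_1\in(0,\rho)$. Fix these.

\medskip\noindent\textit{Step 2.} Let $(t^\eps(\xi),\eta^\eps(\xi))$ describe the trajectory which is at $\xi_1+i\eps$ at time $t_1$. By \eqref{eq:etaeta}, $\eta^\eps\approx\eps$. The lag $\Lambda:=t^\eps-t^0$ vanishes at $\xi_1$ and satisfies
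\[
\Lambda'=-k_\eps+r_\eps+q_\eps\Lambda,\qquad k_\eps:=\frac{m(\xi,0)-m(\xi,\eta^\eps)}{U_1(t^\eps,\xi,\eta^\eps)}\ge0 .
\]
Here $q_\eps$ comes from changing the time argument of $U_1$, so $|q_\eps|\le C|\xi|^a$. The term $r_\eps$ comes from changing its $\eta$ argument. Since $|\nabla U|\le Cm$,
\[
|r_\eps|\le C|\xi|^a\min\{\eps^\gamma,\eps|\xi|^a\}.
\]
By dominated convergence, $\int_{\xi_0}^{\xi_1}|r_\eps|\,d\xi=o(\eps^\gamma)$. Since $\xi_0<0<\xi_1$, the substitution $\xi=\eps s$ gives $\int_{\xi_0}^{\xi_1}k_\eps\,d\xi\approx\eps^\gamma$. The integrating factor of $q_\eps$ is bounded above and below. Therefore
\[
t^\eps(\xi_0)=\Lambda(\xi_0)\approx\eps^\gamma\quad\text{as }\eps\to0 .
\]

\medskip\noindent\textit{Step 3.} Near $\xi_0$ we have $\dot\xi\approx1$. So at time $0$ this particle satisfied $\xi_0-\xi\approx\eps^\gamma$ and $\eta\approx\eps=o(\eps^\gamma)$. Its initial position $z_\eps$ therefore tends to $x_j\mathbf e$, with $\mathbf e\cdot z_\eps-x_j\approx\eps^\gamma$. By continuity $\om(t_1,\xi_1)=\om_0(x_j\mathbf e)$, and \eqref{eq:cusp} gives
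\[
|\om(t_1,\xi_1+i\eps)-\om(t_1,\xi_1)|\ge c\,\eps^{\alpha\gamma}.
\]
The conformal map is bi-Lipschitz near $\xi_1$, which completes the proof.
\end{proof}

\begin{remark}\label{rem:odd}
Let $\pi<\beta<2\pi$. We follow the odd-symmetry construction of \cite{KZ,IMY}. Take the smooth datum $\om_0=\chi\,|z|\sin(\arg z-\beta/2)$, which is odd about the bisector and nonpositive in the obtuse sector $\Omega_{\beta/2}$.

By Theorems \ref{thm:A} and \ref{thm:C}, it generates a continuous solution in $\Omega_{\beta/2}$ with $b<0$. As in the last proof, particles from the wall $\{\arg z=0\}$ pass the corner at once and carry nonzero vorticity onto the bisector. The velocity is continuous and tangent to the bisector, so the odd extension is a solution in $\Om$. It has $b\equiv0$, and it is discontinuous for all small $t>0$.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:HL}
Suppose that $\beta<\pi$, $0<\gamma\le1$ and $2/\gamma<q\le\infty$. Let $f\in W^{1,q}_{\rm loc}(\Om)$, and assume that $d^{1-\gamma}|\nabla f|$ is in $L^q$ on bounded sets. Then $f\in C^{0,\gamma-2/q}$ on bounded subsets of $\overline{\Om}$, with the corresponding bound on the seminorm.
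\end{lemma}

\begin{proof}
This is the Hardy--Littlewood argument. Consider a disc of radius $r$ whose centre is at distance at least $2r$ from the boundary. By Morrey's inequality, the oscillation of $f$ on it is at most $Cr^{\gamma-2/q}$.

Let $\varrho=|z-z'|$, and let $\mathbf v$ be the unit vector along the bisector. Then $d(z''+s\mathbf v)\ge cs$ for all $z''\in\Om$. The polygonal path through $z$, $z+\varrho\mathbf v$, $z'+\varrho\mathbf v$, $z'$ is therefore covered, apart from its endpoints, by a bounded number of such discs of each radius $c2^{-j}\varrho$, $j\ge0$. Sum the oscillations.
\end{proof}

\begin{lemma}\label{lem:re}
Suppose that $\pi<\beta<2\pi$. Let $f:\Om\to\mathbb R^2$ be $C^1$, with $|Df(z)|\le C(|z|^{p-1}+|f(z)|^{p-1})$ on bounded sets. Then $f\in C^{0,p}$ on bounded subsets of $\overline{\Om}$.
\end{lemma}

\begin{proof}
Let $|z'|\le|z|$, $\varrho:=|z-z'|$ and $\delta:=|f(z)-f(z')|>0$. Join $z$ to $z'$ by a radial segment followed by a circular arc in $\Om$. This path $\Gamma$ has length at most $C\varrho$, and the integral of $|\cdot|^{p-1}$ along it is at most $C\varrho^p$.

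The part of the curve $f(\Gamma)$ outside $B_{\delta/4}$ has length at least $\delta/2$. Therefore $\delta\le C(\varrho^p+\varrho\,\delta^{p-1})$, which gives $\delta\le C(\varrho^p+\varrho^{1/(2-p)})$. Since $p(2-p)\le1$ and $\varrho$ is bounded, $\delta\le C\varrho^p$.
\end{proof}

\end{document}
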